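\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\setlist[enumerate]{label={(\roman*)}}

\title{Flat spots, cutting sequences, \\
and trajectories on homothety surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowman and Sanderson classified the linear trajectories on a
one-parameter family of homothety surfaces of genus $2$. Outside a
Cantor set of directions of Hausdorff dimension $0$, the flow has an
attracting cycle. In the other non-vertical directions, trajectories
approach a saddle connection or a lamination with Cantor
cross-section. The cutting sequences come from the square torus. We
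give a short, self-contained proof of these results, based on
following one trajectory backward from the singular point. It needs
no staircase functions, continued fractions, or renormalization.
\end{abstract}

\maketitle

When the sides of a polygon are glued by maps $w \mapsto \lambda w+c$
with $\lambda>0$, slopes still make sense on the resulting surface,
although lengths may not. Parallel lines on such a homothety surface
can therefore approach one another. In \cite{BS}, Bowman and Sanderson
determined where the lines accumulate for a family $X_s$ of surfaces
of genus $2$. Their method starts from a slope on the square torus and
uses explicit series to construct a matching slope and invariant set
on $X_s$.

Here we start from a slope on $X_s$ and ask one question about it.
The surface has a half that forward trajectories cannot leave, and
exactly one trajectory in this half runs into the singular point.
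Where did that trajectory come from? If it came from the other half,
there is an attracting cycle. If it came from the singular point, it
is a saddle connection onto which the other trajectories spiral. If it
can be traced back forever within its own half, there is an attracting
lamination. Letting the slope vary in the same question gives the
Cantor set of directions and its dimension.

We state the theorems and discuss earlier proofs in
\S\ref{S:definitions}. In \S\ref{S:flat} we sort the slopes according
to the question above, and in \S\ref{S:classify} we describe the
trajectories in each case. Cutting sequences are treated in
\S\ref{S:cutting}. Lastly, \S\ref{S:staircase} shows how the staircase
formula of \cite{BS} can be read off afterward.

\section{Definitions and results}\label{S:definitions}

\subsection{The surfaces}

Fix $s\in(0,1)$. Take the rectangle $[0,s]\times[0,1]$, glue its top
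to its bottom by translation to form an edge $B$, and glue $(s,y)$ to
$(0,sy)$ for $0\le y\le1$ to form an edge $A$. The result is a surface
$X_s^+$ with boundary $E=\{0\}\times[s,1]$. Let $X_s^-$ be its image
under the half-turn about the midpoint of $E$, and join the two along
$E$. This is the surface $X_s$ of \cite{BS}. All the vertices become
one singular point $z$, of angle $6\pi$. The half-turn is an
involution $\rho$ of $X_s$ that preserves slopes, reverses directions,
and swaps $X_s^+$ with $X_s^-$.

\subsection{Trajectories and attractors}

Lines of slope $m\in\R$ foliate $X_s\setminus\{z\}$. A \emph{forward
trajectory} follows a leaf from left to right, and a \emph{backward
trajectory} from right to left. Either one stops if it reaches $z$,
and is called \emph{infinite} otherwise. An infinite trajectory is
\emph{asymptotic} to its \emph{limit set}, the set of points of $X_s$
at which it accumulates as time increases. A leaf is \emph{critical}
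if it has an end at $z$, a \emph{saddle connection} if both its ends
are at $z$, and a \emph{cycle} if it is a circle. A \emph{lamination}
is a closed, nowhere dense union of leaves in $X_s\setminus\{z\}$.

\begin{defn}\label{D:attractor}
Let $\Sigma$ be a union of leaves that is the closure in
$X_s\setminus\{z\}$ of one forward trajectory. A point of
$X_s\setminus\{z\}$ is \emph{attracted} to $\Sigma$ if it lies in
$\Sigma$, or if its forward trajectory is infinite and eventually
stays in each neighborhood of the closure
$\overline\Sigma\subset X_s$. We call $\Sigma$ \emph{attracting} if it
lies in an open set of attracted points, and the largest such open set
is its \emph{basin}. Backward trajectories define \emph{repelling}
sets and their basins in the same way.
\end{defn}

\subsection{Cutting sequences}\label{SS:cutdef}

A forward trajectory that starts in $X_s^+$ stays there. Provided it
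does not run along an edge, its \emph{cutting sequence} lists the
edges $A$ and $B$ in the order in which it crosses them. We draw a
trajectory on $T^2=\R^2/\Z^2$ as a ray in the plane, stopped if it
reaches a lattice point, and write $A$ or $B$ when it crosses a
vertical or horizontal line of the integer grid. A ray that starts at
a lattice point may record its starting point as a $B$, as the
canonical words of \cite[\S3.2]{BS} do.

\subsection{Main results}

We prove Theorems 1.1 and 1.2 of \cite{BS}.

\begin{thm}\label{T:main1}
For each $s\in(0,1)$ there are a partition
$\mathbb{RP}^1=U_s\sqcup C_s$ and a countable set $C_s'\subset C_s$
with the following properties.
\begin{enumerate}
\item $U_s$ is open and has full measure. Each slope $m\in U_s$ has an
attracting cycle $\Sigma^+$ and a repelling cycle $\Sigma^-$, and both
basins are dense in $X_s$.
\item $C_s$ is a Cantor set of Hausdorff dimension $0$.
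\item Each slope $m\in C_s'$ has a saddle connection $\tau_m$ to which
every non-critical trajectory is asymptotic in the forward direction.
In the backward direction it is asymptotic to $\rho(\tau_m)$.
\item Each finite slope $m\in C_s\setminus C_s'$ has an attracting
lamination $\Sigma^+$ and a repelling lamination $\Sigma^-$, whose
cross-sections are Cantor sets of Hausdorff dimension $0$. The basin
of $\Sigma^+$ is the complement of $\Sigma^-$ in $X_s\setminus\{z\}$.
\end{enumerate}
The components of $U_s$ are indexed by $\Q$, and $C_s'$ is the set of
their endpoints.
\end{thm}

\begin{thm}\label{T:main2}
Each finite slope $m$ determines a number $\xi$ such that the cutting
sequence $c$ of any forward trajectory of slope $m$ on $X_s^+$
satisfies the following.
\begin{enumerate}
\item If $m\in U_s\cup C_s'$, then $\xi\in\Q$, and the part of $c$
after its first $A$ is the cutting sequence of a trajectory of slope
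$\xi$ on $T^2$.
\item If $m\in C_s\setminus C_s'$, then $\xi\notin\Q$, and $c$ itself
is the cutting sequence of a trajectory of slope $\xi$ on $T^2$.
\end{enumerate}
\end{thm}

\subsection{Remarks on results}\label{SS:remarks}

We have made explicit two conventions that the statement in \cite{BS}
also requires. First, the slope $\infty$ belongs to $C_s$ but has to
be left out of Theorem~\ref{T:main1}(iv), since in that direction each
half of $X_s$ is a cylinder of closed leaves. Second,
Definition~\ref{D:attractor} uses neighborhoods of $\overline\Sigma$
in place of neighborhoods of $\Sigma$. For a cycle there is no
difference. In Theorem~\ref{T:main1}(iv), however, a trajectory
crossing $E$ contains a sequence of points tending to $z$, and the
complement of that sequence in $X_s\setminus\{z\}$ is a neighborhood
of $\Sigma^+$.

The return map to the edge $A$ is the contracted rotation
$y\mapsto s(y+m) \bmod 1$, whose dynamics are known from
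\cite{B93,BC99,Coutinho,LN,JO}. In particular, Laurent and Nogueira
\cite{LN} proved that the exceptional parameters have dimension $0$,
and Janson and \"Oberg \cite{JO} proved the same for the invariant
set. The three cases of \S\ref{S:classify} correspond to those of
\cite{JO}. These works locate the parameters through the rotation
number and explicit formulas. The proof in \cite{BS} adds to such
formulas a theorem on gap sums and, for the cutting sequences,
estimates with continued fractions. A second approach uses Rauzy-type
induction \cite{BFG}. With it, Haberle and Wang \cite{HW} treat all
one-holed dilation tori, obtaining measure $0$ where
Theorem~\ref{T:main1} has dimension $0$.

The closest antecedents of our argument are the papers of Boyd
\cite{Boyd} and Veerman \cite{Veerman} on circle maps that have a flat
spot and expand elsewhere. The idea of using this expansion to bound
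the set of exceptional parameters is theirs. Gaiv\~ao \cite{Gaivao}
obtains dimension $0$ for general piecewise affine contractions, and
the idea of playing a slowly growing number of pieces against
exponential contraction is familiar in that setting. That the images
of the gap fill up the measure of the circle is used in \cite{BS}.
Lemma~\ref{L:rotation} and formula \eqref{Eq:h} are standard parts of
Poincar\'e's theory of circle maps.

What we offer is a shorter route from these ideas to the full
theorems. The rational intervals of slopes are defined by one monotone
equation, so their endpoints never have to be computed. One covering
lemma then gives both Cantor sets, both dimensions, and the dense leaf
of the lamination. Thus Theorem~\ref{T:main1} is proved without
rotation numbers or conjugacies. For Theorem~\ref{T:main2} we use a
rotation number for one map at a time, and need no continuity of it or
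of the semiconjugacy. None of the cited results is used in the proofs.

\subsection{Cantor sets}

\begin{lemma}\label{L:cantor}
Consider a family of pairwise disjoint closed arcs of positive length
in $\R/\Z$. Suppose that for each $n\ge1$ one can remove at most $n^2$
of them so that every remaining component of the circle has length at
most $s^n$. Then the complement $K$ of the interiors of all the arcs
is a Cantor set of Hausdorff dimension $0$, and the upper endpoints of
the arcs are dense in $K$.
\end{lemma}

\begin{proof}
The set $K$ is compact, and by disjointness it contains the endpoints
of all the arcs. For each $n$ it is covered by the closures of at most
$n^2$ remaining components. Since $n^2s^{n\delta}\to0$ for every
$\delta>0$, it has dimension $0$, and so contains no arc. Each of
these components has two distinct endpoints in $K$, one of which is
the upper endpoint of an arc of the family. Hence $K$ has no isolated
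points and the upper endpoints are dense in it.
\end{proof}

\section{Flat spots}\label{S:flat}

\subsection{The return map and its inverse}

Given a finite slope $m$, put $b=sm$. Unroll the rectangle to the
strip $[0,s]\times\R$, and let $S(y)\subset X_s^+$ be the image of the
segment from $(0,y-b)$ to $(s,y)$. These segments cover $X_s^+$ and
depend continuously on $y\in\R/\Z$. We write
$S(Y)=\bigcup_{y\in Y}S(y)$.

A forward trajectory arriving at $(s,y)$ stops if $y\in\Z$. Otherwise
it continues from $(0,\lfloor y\rfloor+s\{y\})$, where
$\{y\}=y-\lfloor y\rfloor$, and next meets the right side of the strip
at height
\[
F(y)=b+\lfloor y\rfloor+s\{y\},\qquad y\notin\Z.
\]
So a forward trajectory in $X_s^+$ has a sequence of \emph{heights}
$y_1,y_2,\dots$ with $y_{j+1}=F(y_j)$, which ends if an integer
occurs. If the sequence is infinite and $Y$ is its set of limit points
in $\R/\Z$, then the limit set of the trajectory is $S(Y)$.

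The map $F$ jumps from $k+b+s-1$ to $k+b$ at each integer $k$. We
invert it and fill in each jump with a flat spot, obtaining
\[
G(y)=G_b(y)=\lfloor y-b\rfloor+\min\big(\{y-b\}/s,\,1\big),
\qquad y\in\R.
\]
This is a continuous non-decreasing function of $y-b$, and
$G(y+1)=G(y)+1$. Its fibers are
\begin{equation}\label{Eq:fibers}
G^{-1}(y)=
\begin{cases}
\text{the single point $F(y)$} & \text{if $y\notin\Z$,}\\
[y+b+s-1,\ y+b] & \text{if $y\in\Z$.}
\end{cases}
\end{equation}
Thus $S(y)$ begins on the closed edge $E$ if $G(y)\in\Z$, and
otherwise it is the continuation of $S(G(y))$. In particular, the
orbit $0,G(0),G^2(0),\dots$ traces a trajectory backward from $z$, and
it returns to $\Z$ if and only if this trajectory comes from $E$.

\subsection{Intervals of slopes}

For integers $k$ and $n\ge1$, set
\[
J_{k/n}=\{b\in\R : G_b^n(0)=-k\}.
\]

\begin{lemma}\label{L:J}
The sets $J_{k/n}$ have the following properties.
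\begin{enumerate}
\item $J_{k/n}$ depends only on the number $r=k/n$. The sets $J_r$ are
pairwise disjoint, and $J_{r+1}=J_r+1$.
\item $J_{k/n}$ is a compact interval, which the function
$u(b)=G_b^{n-1}(0)+k-b$ maps homeomorphically onto $[s-1,0]$.
\item An interval that meets no $J_{k/j}$ with $j\le n$ has length at
most $s^n$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}
\item The map $G^n+k$ is non-decreasing, so its orbits are monotone
sequences. It therefore fixes $0$ if and only if its $d$th iterate
$G^{dn}+dk$ does. This proves the first claim, and the second follows
by passing to a common denominator. The third holds because
$G_{b+1}^n=G_b^n-n$.

\item $G_b^{n-1}(0)$ is continuous and non-increasing in $b$, so $u$
is a decreasing homeomorphism of $\R$. By \eqref{Eq:fibers},
$J_{k/n}=u^{-1}([s-1,0])$.

\item On such an interval the continuous functions $x_j(b)=G_b^j(0)$,
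$1\le j\le n$, avoid $\Z$, so their integer parts are constant. By
\eqref{Eq:fibers}, $x_{j-1}=F(x_j)$, that is,
\begin{equation}\label{Eq:recursion}
x_{j-1}-sx_j=b+(1-s)\lfloor x_j\rfloor,\qquad x_0=0.
\end{equation}
By induction $x_n$ is affine in $b$ with slope
$-(s^{-1}+\dots+s^{-n})$. As it stays between two consecutive
integers, the interval has length at most $s^n$.\qedhere
\end{enumerate}
\end{proof}

Let $U_s$ be the set of slopes $m$ for which $sm$ is interior to some
$J_r$, let $C_s'$ be the set for which $sm$ is an endpoint of some
$J_r$, and let $C_s=\mathbb{RP}^1\setminus U_s$.

\begin{proof}[Proof of Theorem~\ref{T:main1}(ii)]
The intervals $J_r$ with $0\le r<1$ project to disjoint closed arcs in
$\R/\Z$, and at most $n^2$ of these $r$ have denominator at most $n$.
By Lemmas \ref{L:J}(iii) and \ref{L:cantor}, $C_s\cap\R$ is the
preimage under $m\mapsto sm\bmod 1$ of a Cantor set of dimension $0$.
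Adding the limit point $\infty$ gives a Cantor set of dimension $0$ in
$\mathbb{RP}^1$.
\end{proof}

In particular $U_s$ is open and has full measure. The last sentence of
Theorem~\ref{T:main1} holds by construction.

\section{Classifying trajectories}\label{S:classify}

\subsection{Cycles and saddle connections}\label{SS:rational}

Suppose $b\in J_{k/n}$ with $\gcd(k,n)=1$. By Lemma~\ref{L:J}(i),
$G^j(0)\in\Z$ exactly when $n\mid j$. So the set
$P=\{G^j(0):j\ge0\}+\Z$ has $n$ points in $[0,1)$, and we can list it
in increasing order as $(p_i)_{i\in\Z}$, with $p_0=0$ and
$p_{i+n}=p_i+1$. Since $G^n(p_i)=p_i-k=p_{i-kn}$, the map $G$ is an
increasing bijection of $P$, and it must be the shift
$G(p_i)=p_{i-k}$.

Put $W_i=(p_i,p_{i+1})$. Because $G$ is monotone and $G(F(y))=y$,
\begin{equation}\label{Eq:shift}
F(W_i)\subset W_{i+k}\quad\text{for all $i$},
\qquad
F(p_i)=p_{i+k}\quad\text{if $n\nmid i$},
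\end{equation}
the second equation coming from \eqref{Eq:fibers}. As $k$ is prime to
$n$, a trajectory with a height in $P$ ends at $z$, while a trajectory
with a height outside $P$ is infinite.

On $W_i$ the map $F$ is affine with slope $s$. Let
$F_i:\overline{W_i}\to\overline{W_{i+k}}$ be its affine extension. The
map $T=F^n-k$ sends each $W_i$ into itself with slope $s^n$, so its
extension to $\overline{W_i}$ has a unique fixed point $q_i$. Since
$T$ commutes with $F$ and with integer translations,
$F_i(q_i)=q_{i+k}$ and $q_{i+n}=q_i+1$. Let $Q=\{q_i:i\in\Z\}$.

\begin{lemma}\label{L:rational}
With this notation:
\begin{enumerate}
\item If $b$ is interior to $J_{k/n}$, then $q_i\in W_i$ for all $i$.
If $b$ is an endpoint, then $Q=P$.
\item Every infinite forward trajectory in $X_s^+$ is asymptotic to
$S(Q)$.
\item An infinite backward trajectory that stays in $X_s^+$ crosses
$A$ only at heights in $Q\setminus P$.
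\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}
\item On $\overline{W_i}$, the extension of $T+k$ is a composition of
$n$ increasing maps $F_j$, with one index $j$ from each class modulo
$n$. So $q_i=p_i$ if and only if every $F_j$ takes lower endpoint to
lower endpoint. By \eqref{Eq:shift} this is automatic unless
$n\mid j$, and then it says that $p_k=b$. Likewise $q_i=p_{i+1}$ if
and only if $p_k=b+s-1$. But $p_k-b=G^{n-1}(0)+k-b=u(b)$, so by
Lemma~\ref{L:J}(ii) these two cases occur precisely at the two
endpoints of $J_{k/n}$.

\item If $y_1\in W_i$, then $|y_{1+j}-q_{i+jk}|\le s^j$, and the
indices $i+jk$ run cyclically through all classes modulo $n$.

\item Let $y$ be such a height. No iterate $G^j(y)$, $j\ge0$, is an
integer, and hence none lies in $P$. Say $y\in W_i$. For every
$\ell\ge 1$ we have $y=T^\ell(G^{n\ell}(y)+k\ell)$. As $T$ preserves
each component of $\R\setminus P$, this gives $y\in T^\ell(W_i)$ for
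every $\ell$, so $y=q_i$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main1}(i)]
Let $b$ be interior to $J_{k/n}$. Then $Q$ avoids $\Z$ and is a single
periodic orbit of $F$ modulo $1$, so $\Sigma^+=S(Q)$ is a cycle. Put
$\Sigma^-=\rho(\Sigma^+)$. The points whose forward trajectories cross
$A$ at a height outside $P$ form an open set containing $\Sigma^+$,
and they are attracted to $\Sigma^+$ by Lemma~\ref{L:rational}(ii).
Any other forward trajectory either ends at $z$ or stays in $X_s^-$
forever. In the second case it lies in $\Sigma^-$, by
Lemma~\ref{L:rational}(iii) applied to its image under $\rho$. So the
basin of $\Sigma^+$ omits only $\Sigma^-$ and the three leaves that
end at $z$. These consist of countably many segments, so the basin is
dense. Applying $\rho$ gives the claims about $\Sigma^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main1}(iii)]
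Let $b$ be an endpoint of $J_{k/n}$. By \eqref{Eq:shift}, the segments
$S(p_k),S(p_{2k}),\dots,S(p_{nk})$ join up to form a trajectory
$\tau_m=S(P)$ that ends at $z$. It begins on the left side at height
$p_k-b\in\{s-1,0\}$, which is also $z$, so it is a saddle connection.
Since $Q=P$, Lemma~\ref{L:rational}(iii) and the symmetry $\rho$ show
that no infinite forward trajectory stays in $X_s^-$. Each one
therefore enters $X_s^+$ and, by Lemma~\ref{L:rational}(ii), is
asymptotic to $\tau_m$. Applying $\rho$ gives the backward statement.
\end{proof}

\subsection{Laminations}\label{SS:laminations}

\begin{proof}[Proof of Theorem~\ref{T:main1}(iv)]
Now $b$ lies in no $J_r$, which means that
\begin{equation}\label{Eq:never}
G^j(0)\notin\Z\qquad\text{for all $j\ge1$.}
\end{equation}
For $j\ge1$ let $I_j=\{y:G^j(y)=0\}$. By \eqref{Eq:never}, no $I_j$
contains an integer. So \eqref{Eq:fibers} gives $I_1=[b+s-1,b]$ and
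$I_{j+1}=F(I_j)$. Hence $I_j$ is a closed interval of length
$(1-s)s^{j-1}$, consisting of the $j$th heights of the trajectories
that start on $E$. These intervals are disjoint modulo $1$, for if
$G^i(y)$ and $G^j(y)$ were both integers with $i<j$, then $G^{j-i}(0)$
would be one too. The first $n$ of them leave uncovered a total length
$s^n$ in $\R/\Z$. By Lemma~\ref{L:cantor}, the complement $K$ of their
interiors is a Cantor set of dimension $0$, in which the orbit
$b,F(b),F^2(b),\dots$ of upper endpoints is dense.

Let $\Sigma^+=S(K)\setminus\{z\}$. By this density, $\Sigma^+$ is the
closure of the leaf that starts at $(0,0)$, and like the closure of
any leaf it is a union of leaves. It meets each vertical circle
$\{x\}\times\R/\Z$, $0<x<s$, in a translate of $K$. So $\Sigma^+$ and
$\Sigma^-=\rho(\Sigma^+)$ are laminations with the required
cross-sections. They miss $E$, so they are disjoint.

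A point of $X_s^+$ outside $S(K)$ lies on $S(y)$ for some $y$ interior
to some $I_j$, so its leaf crosses $E$. By symmetry, every leaf
outside $\Sigma^+\cup\Sigma^-$ crosses $E$. From there on it has
heights $y_j\in I_j$, so it is infinite, and the distance from $y_j$
to $K$ tends to $0$. Thus every point of
$X_s\setminus(\{z\}\cup\Sigma^-)$ is attracted to $\Sigma^+$, and this
set is open. No point of $\Sigma^-$ is attracted, since its trajectory
either stops or accumulates at interior points of $X_s^-$. Applying
$\rho$ shows that $\Sigma^-$ is repelling.
\end{proof}

\section{Cutting sequences on $X_s^+$}\label{S:cutting}

\subsection{Straightening}

A cutting sequence depends only on how the heights compare with the
integers, which leads to the following criterion.

\begin{lemma}\label{L:straight}
Suppose $h:\R\to\R$ fixes each integer $\ell$, maps each interval
$(\ell,\ell+1)$ into itself, and satisfies $h(F(y))=h(y)+\xi$ for
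$y\notin\Z$. If a trajectory has heights $y_1,y_2,\dots$ with
$y_1\notin\Z$, then its cutting sequence after the first $A$ is that
of the ray of slope $\xi$ from $(1,h(y_1))$.
\end{lemma}

\begin{proof}
The ray passes through the points $(j,h(y_j))$, and stops at one of
them exactly when $y_j\in\Z$. After its $j$th $A$, the trajectory
crosses the strip from height $\lfloor y_j\rfloor+s\{y_j\}$ to height
$y_{j+1}$, recording a $B$ for each integer strictly between the two.
These are the integers strictly between $y_j$ and $y_{j+1}$, and hence
those strictly between $h(y_j)$ and $h(y_{j+1})$.
\end{proof}

\subsection{Rational case}

\begin{proof}[Proof of Theorem~\ref{T:main2}(i)]
In the notation of \S\ref{SS:rational}, put $h(p_i)=i/n$, and
$h=(i+\frac12)/n$ on $W_i$. By \eqref{Eq:shift},
Lemma~\ref{L:straight} applies with $\xi=k/n$.
\end{proof}

\subsection{Irrational case}

\begin{lemma}\label{L:rotation}
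There is a number $\xi$ such that $G^n+n\xi$ has a fixed point for
every $n\ge1$. Moreover, $|G^n(y)+n\xi-y|\le1$ for all $n$ and $y$.
\end{lemma}

\begin{proof}
The function $(y-G^n(y))/n$ is continuous and periodic, so its image
$D_n$ is a compact interval. By telescoping, each element of
$D_{n\ell}$ is an average of $\ell$ elements of $D_n$. Hence
$D_{N!}\subset D_1\cap\dots\cap D_N$, and by compactness some $\xi$
lies in every $D_n$. If $w$ is a fixed point of $G^n+n\xi$, then this
monotone map sends each interval $[w+\ell,w+\ell+1]$, $\ell\in\Z$,
into itself, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main2}(ii)]
We use the notation of \S\ref{SS:laminations}, and take $\xi$ from
Lemma~\ref{L:rotation}. Suppose $\xi=k/n$. Then $G^n(w)=w-k$ for some
$w$, and by \eqref{Eq:never} the $G$-orbit of $w$ contains no integer.
So $w\in K$ modulo $1$, and near $w$ the map $F^n-k$ is a contraction
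fixing $w$. The $F$-orbit of $b$ is dense in $K$, so it comes close to
$w$ and then converges to the finite orbit of $w$ in $\R/\Z$. Its
closure $K$ is then countable, a contradiction. Thus $\xi\notin\Q$.

By Lemma~\ref{L:rotation} we may define
\begin{equation}\label{Eq:h}
h(y)=\limsup_{n\to\infty}\big(G^n(y)+n\xi\big)
    -\limsup_{n\to\infty}\big(G^n(0)+n\xi\big).
\end{equation}
This function is non-decreasing, and
\[
h(0)=0,\qquad h(y+1)=h(y)+1,\qquad h(G(y))=h(y)-\xi.
\]
In particular $h(F(y))=h(y)+\xi$, and $h=j\xi$ on $I_j$. So $h$ takes
no integer value on the dense set $\bigcup_j I_j+\Z$. Any
$y\in(\ell,\ell+1)$ lies between two points of this set in the same
interval, and monotonicity gives $\ell<h(y)<\ell+1$. Hence $h$
satisfies the hypotheses of Lemma~\ref{L:straight}.

It remains to account for the beginning of $c$. A tail of a cutting
sequence on $T^2$ is again such a sequence, so we may extend the
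trajectory backward until it starts on the left side of the strip, at
height $y_1-b$. Put $y_0=G(y_1)$. If $y_0\notin\Z$, apply
Lemma~\ref{L:straight} to the trajectory with heights $y_0,y_1,\dots$.
If $y_0\in\Z$, take the ray of slope $\xi$ from the lattice point
$(0,y_0)$. It passes through $(1,h(y_1))$, and from there on it
matches the trajectory by Lemma~\ref{L:straight} (or stops with it, if
$y_1\in\Z$). Before that point it records a $B$ for each integer
strictly between $y_0$ and $y_1$. Since $y_0-1<y_1-b\le y_0$ by
\eqref{Eq:fibers}, the trajectory crosses the same integer heights,
and possibly $y_0$ as well. In the latter case the ray records its
starting point as a $B$ (\S\ref{SS:cutdef}).
\end{proof}

\section{Recovering the staircase}\label{S:staircase}

Although the proofs are complete, the formula with which \cite{BS}
begins is now close at hand. Let $m\in C_s\setminus C_s'$ be finite,
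and let $x_j=G^j(0)$. Then $h(x_j)=-j\xi$, so
$\lfloor x_j\rfloor=-\lceil j\xi\rceil$. Multiply \eqref{Eq:recursion}
by $s^{j-1}$ and sum over $j\ge1$. The left side telescopes to $0$,
leaving
\[
m=\left(\frac{1-s}{s}\right)^{\!2}
  \sum_{j=1}^\infty s^j\lceil j\xi\rceil,
\]
which is the angels' staircase $\Delta_s^-(\xi)$ of \cite[\S2]{BS}.
Similarly, if $\gcd(k,n)=1$, the proof of Lemma~\ref{L:J}(iii) shows
that $u$ has slope $-(1+s^{-1}+\dots+s^{1-n})$ on $J_{k/n}$. The
corresponding component of $U_s$ therefore has length
$s^{n-2}(1-s)^2/(1-s^n)$, the jump of the staircase at $k/n$.

\end{document}
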